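\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,geometry}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}

\DeclareMathOperator{\Kron}{Kron}
\DeclareMathOperator{\Free}{Free}
\DeclareMathOperator{\spec}{spec}
\newcommand{\C}{\mathbb{C}}

\title{Free supports and vertices of Kronecker polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Tensors with free support provide an inner approximation of the
Kronecker polytope. We prove that, in format $n\times n\times n$, this
approximation is strict for every $n\geqslant 8$, and that the number
of vertices which it misses is at least quadratic in $n$. We also
locate the threshold at which uniform marginals cease to be attainable
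with free support: in a large format $a\times b\times c$ with
$a\leqslant b\leqslant c$, this happens when $ab-c$ has the order of
$b$.
\end{abstract}

\section*{Introduction}

Let $a,b,c$ be positive integers. A non-zero tensor
$T\in\C^a\otimes\C^b\otimes\C^c$ has three marginals, which are
positive semidefinite matrices of trace one. Their eigenvalues,
arranged in decreasing order, form a triple
$\spec(T)=(\lambda,\mu,\nu)$. By a theorem of Mumford
(\cite[Appendix]{ness}), these triples fill a convex polytope
$\Kron(a,b,c)$, the \emph{Kronecker polytope}. It describes the
asymptotic support of the Kronecker coefficients of the symmetric
groups, and also the possible local spectra of a pure state of three
quantum systems. It is known explicitly for $a=b=c=3$ (\cite{franz})
and for $a=b=c=4$ (\cite{vw}).

The usual combinatorial way to produce points of this polytope relies
on \emph{free} sets of triples of indices, that is, sets in which any
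two distinct triples differ in at least two coordinates. If the
support of $T$ is free, then its marginals are diagonal and can be read
from the moduli of its entries. We then call $\spec(T)$ a \emph{free
point}, and we write $\Free(a,b,c)$ for the convex hull of the free
points. This construction appears, for general representations, in the
works of Sjamaar (\cite{sjamaar}) and Franz (\cite{franz}), and the
latter used it to determine $\Kron(3,3,3)$. Free supports also occur in
the study of the asymptotic spectrum of tensors (\cite{cvz}).

A general tensor of format $n\times n\times n$ has no free support in
any bases when $n\geqslant 4$ (\cite{cglvw}). Explicit tensors with
this property, for every $n\geqslant 3$, were found in \cite{nonfree}
by examining the point of least norm in the moment polytope of an orbit
closure. This is the work closest to ours. However, a convex hull only
needs to reach the vertices, so the existence of such tensors does not
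decide the following question: \emph{Does the construction of Sjamaar
and Franz always yield the whole Kronecker polytope?} We know of no
earlier answer.

We answer it by studying the \emph{uniform points}
$u(a,b,c)=(u_a,u_b,u_c)$, where $u_m=(\frac1m,\ldots,\frac1m)$, padded
with zeros if necessary. Tensors with these spectra are called locally
maximally entangled, and the formats in which they exist were
determined in \cite{brv}. Whenever a uniform point belongs to a
Kronecker polytope, it is a vertex. Our main result is the following.

\begin{Thm}\label{thmA}
Let $a\leqslant b\leqslant c$ be positive integers.
\begin{enumerate}
\item[(a)] If $u(a,b,c)$ is a free point, then
  $c\leqslant ab-b+\gcd(b,c)$.
\item[(b)] If $a\geqslant 100$ and $c\leqslant ab-10b$, then
  $u(a,b,c)$ is a free point.
\end{enumerate}
\end{Thm}

Locally maximally entangled tensors exist beyond the bound in (a).
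Hence the above question has a negative answer.

\begin{Cor}\label{corB}
Let $n\geqslant 8$. Then $\Free(n,n,n)\neq\Kron(n,n,n)$. More precisely:
\begin{enumerate}
\item[(a)] The linear form $3\lambda_3+3\mu_3+8\nu_8$ has maximum $3$
  on $\Kron(n,n,n)$ and is at most $3-\frac1{40}$ on $\Free(n,n,n)$.
\item[(b)] At least $\frac{6}{25}n^2-O(n^{3/2})$ vertices of
  $\Kron(n,n,n)$ lie outside $\Free(n,n,n)$.
\end{enumerate}
\end{Cor}

For pairwise coprime dimensions the two bounds can be brought closer,
and $a$ need not be large.

\begin{Thm}\label{thmC}
Let $2\leqslant a<b<c$ be pairwise coprime. Then $u(a,b,c)$ is a free
point if $c\leqslant ab-a-b+2$, and is not a free point if
$c\geqslant ab-b$. In particular, for $a=3$, it is a free point if and
only if $c<2b$.
\end{Thm}

The proofs are elementary. A tensor with free support is encoded by a
weighted partial Latin square. The obstruction comes from a bipartite
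graph attached to this square, and from the known lower bound on the
support of a rectangular doubly stochastic array (\cite{el,loukaki}).
For Theorem~\ref{thmA}(b), we first realise integer roundings of the
marginals by means of a flow. We then correct the rounding errors along
a chain of Latin squares of order two. We do not classify the formats
lying between our bounds, and we do not determine the least $n$ for
which the two polytopes differ.

Section~\ref{s1} fixes the notation and translates the problem into
one on arrays. The obstructions are established in Section~\ref{s2} and
the arrays are constructed in Section~\ref{s3}. The three results above
are deduced in Section~\ref{s4}.

\section{Notation and first reductions}\label{s1}

\paragraph{Marginals.}
We write $[m]=\{1,\ldots,m\}$. The first marginal of $T=(T_{ijk})$ is
the $a\times a$ matrix whose $(i,i')$ entry is
\[
\frac1{\|T\|^2}\sum_{j,k}T_{ijk}\overline{T_{i'jk}}\,.
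\]
The other two are defined in the same way. If the support of $T$ is
free, then every term of this sum vanishes for $i\neq i'$. So the
marginals are diagonal, and their diagonals are the marginals of the
probability distribution $|T_{ijk}|^2/\|T\|^2$. Thus the free points
are exactly the triples of sorted marginals of probability
distributions on free sets.

\paragraph{Uniform points.}
We say that $(a,b,c)$ is \emph{balanced} if
$u(a,b,c)\in\Kron(a,b,c)$. By the main theorem of \cite{brv}, this holds
if and only if
\[
abc-a^2-b^2-c^2+\gcd(a,b)^2+\gcd(a,c)^2+\gcd(b,c)^2-\gcd(a,b,c)^2
\geqslant 0\,.
\]
In particular,
\begin{equation}\label{eq:bal}
abc\geqslant a^2+b^2+c^2\quad\Longrightarrow\quad
(a,b,c)\ \text{is balanced.}
\end{equation}
We use this only to count vertices. For the counterexample itself, the
following classical construction suffices.

\begin{lem}\label{weyl}
If $1\leqslant c\leqslant m^2$, then $(m,m,c)$ is balanced.
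\end{lem}

\begin{proof}
Let $X$ be the cyclic shift of $\C^m$ and let
$Z=\operatorname{diag}(1,\omega,\ldots,\omega^{m-1})$, where $\omega$
is a primitive $m$-th root of unity. The $m^2$ matrices $X^pZ^q$, for
$0\leqslant p,q<m$, are unitary and pairwise orthogonal for the trace
inner product. Choose $c$ of them, say $W_1,\ldots,W_c$, and set
$T_{ijk}=(W_k)_{ij}$. Then
\[
\sum_kW_kW_k^*=\sum_kW_k^*W_k=c\,\mathrm{Id},\qquad
\operatorname{tr}(W_kW_l^*)=m\,\delta_{kl}\,.
\]
So the three marginals of $T$ are scalar.
\end{proof}

\paragraph{Arrays.}
An \emph{array of type $(a,b,c)$} is a grid with $a$ rows and $b$
columns in which each cell is either empty or filled with one of $c$
symbols and a positive weight, subject to the following conditions:
\begin{enumerate}
\item[($A_1$)] No symbol occurs twice in a row or twice in a column.
\item[($A_2$)] Every symbol has total weight $1$, every row has total
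  weight $c/a$, and every column has total weight $c/b$.
\end{enumerate}
Condition ($A_1$) says that the triples (row, column, symbol) of the
filled cells form a free set.

\begin{lem}\label{vertex}
Let $A\geqslant a$, $B\geqslant b$ and $C\geqslant c$.
\begin{enumerate}
\item[(a)] The form $\ell=a\lambda_a+b\mu_b+c\nu_c$ is at most $3$ on
  $\Kron(A,B,C)$, and it can equal $3$ only at $u(a,b,c)$. Hence this
  point is a vertex if $(a,b,c)$ is balanced.
\item[(b)] The point $u(a,b,c)$ lies in $\Free(A,B,C)$ if and only if
  it is a free point, if and only if there is an array of type
  $(a,b,c)$.
\end{enumerate}
\end{lem}

\begin{proof}
A decreasing probability vector $\lambda$ satisfies
$a\lambda_a\leqslant1$, with equality only for $\lambda=u_a$. This
gives (a).

If $u(a,b,c)$ is a convex combination of free points with positive
coefficients, then $\ell=3$ at each of them, so each of them is
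$u(a,b,c)$. A distribution with these sorted marginals is supported in
a product of three sets of sizes $a$, $b$ and $c$. Relabelling these
sets and multiplying the distribution by $c$ gives an array.
Conversely, dividing the weights of an array by $c$ gives a
distribution on a free set with uniform marginals.
\end{proof}

\section{Obstructions to free supports}\label{s2}

\paragraph{The graph of an array.}
To an array we attach the bipartite graph $\Gamma$ whose vertices are
the $b$ columns and the $c$ symbols. Each filled cell gives an edge,
of the same weight, joining its column to its symbol. If the tensor is
viewed as a representation of the Kronecker quiver with $a$ arrows,
then $\Gamma$ is its coefficient quiver in the sense of \cite{ringel}.
The lower bound on the number of edges in the next proof is the one
for doubly stochastic arrays (see \cite{el,loukaki}).

\begin{prop}\label{obstruction}
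Assume that there is an array of type $(a,b,c)$. Then:
\begin{enumerate}
\item[(a)] $c\leqslant ab-b+\gcd(b,c)$.
\item[(b)] If $a,b,c$ are pairwise coprime and $a,b\geqslant2$, then
  $c<ab-b$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) Let $g=\gcd(b,c)$. Consider a connected component of $\Gamma$ with
$v$ columns and $w$ symbols. Computing its total weight in two ways
gives $w=vc/b$. So $v$ is a positive multiple of $b/g$, and $\Gamma$
has at most $g$ components. It therefore has at least $b+c-g$ edges. On
the other hand, it has at most one edge for each cell. Hence
$b+c-g\leqslant ab$.

(b) By (a) we have $c\leqslant ab-b+1$. Also $c\neq ab-b$, because $b$
does not divide $c$. Assume that $c=ab-b+1$. Then $\Gamma$ is connected
and has at most $b+c-1$ edges, so it is a tree. Delete an edge $e$, and
suppose that the component containing the symbol of $e$ has $v$ columns
and $w$ symbols. The weight of $e$ is then $w-vc/b$. Thus all weights
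lie in $\frac1b\mathbb Z$, and so does the weight $c/a$ of a row. This
means that $a$ divides $bc$, a contradiction.
\end{proof}

\begin{rem}\label{sharp}
The bound in (a) is attained. Let $1\leqslant t\leqslant m$. By (a), an
array of type $(m,m,m^2-m+t)$ can exist only if $t$ divides $m$.
Conversely, assume that $t$ divides $m$. Give each off-diagonal cell
its own symbol, with weight $1$. Divide the diagonal into $t$ groups of
$m/t$ cells, and give each group one symbol, with weight $t/m$ in each
cell. This is an array of the required type.
\end{rem}

\paragraph{A separating inequality.}
For the type $(3,3,8)$ the obstruction has a quantitative form, which
does not depend on the ambient format.

\begin{prop}\label{gap}
Let $n\geqslant8$. Every point of $\Free(n,n,n)$ satisfies
$3\lambda_3+3\mu_3+8\nu_8\leqslant3-\frac1{40}$.
\end{prop}

\begin{proof}
It suffices to consider a probability distribution on a free set
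$S\subseteq[n]^3$. We relabel the indices so that its marginals
$\lambda,\mu,\nu$ are decreasing. The numbers
\[
\alpha=1-3\lambda_3,\qquad\beta=1-3\mu_3,\qquad\gamma=1-8\nu_8
\]
are non-negative. Assume that $\alpha+\beta+\gamma<\frac1{40}$.

The triples $(i,j,k)$ with $i>3$ or $j>3$ have total mass at most
$\alpha+\beta$. For $k\leqslant8$ we have
$\nu_k\geqslant(1-\gamma)/8>\alpha+\beta$. So each of these eight
symbols occurs in $S'=S\cap([3]\times[3]\times[8])$. Since $S$ is free,
$S'$ has eight or nine elements, with at most three in each row.

We claim that some row $i\leqslant3$ contains three symbols which occur
only once in $S'$. If $|S'|=8$, then every symbol occurs once and some
row is full. If $|S'|=9$, then all three rows are full and exactly one
symbol occurs twice, so we take the row which avoids it.

For this row,
\[
\tfrac38(1-\gamma)-\alpha-\beta\ \leqslant\ \lambda_i\ \leqslant\
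1-2\lambda_3\ =\ \tfrac13+\tfrac23\alpha\,.
\]
Therefore
\[
\tfrac1{24}\leqslant\tfrac53\alpha+\beta+\tfrac38\gamma
\leqslant\tfrac53(\alpha+\beta+\gamma)<\tfrac1{24}\,,
\]
which is absurd.
\end{proof}

\paragraph{Changing the bases.}
Let $G=\mathrm{SL}_a\times\mathrm{SL}_b\times\mathrm{SL}_c$. A tensor
is \emph{semistable} if the closure of its $G$-orbit does not contain
$0$. This property does not depend on the bases. The obstruction
persists when arbitrary bases are allowed.

\begin{prop}\label{unstable}
Assume that there is no array of type $(a,b,c)$. Then no semistable
tensor in $\C^a\otimes\C^b\otimes\C^c$ has free support in any bases.
\end{prop}

\begin{proof}
Let $T\neq0$ have free support $S$. By hypothesis, $u(a,b,c)$ is not in
the convex hull of the points $(e_i,e_j,e_k)$ for $(i,j,k)\in S$, where
the $e_i$ denote the standard basis vectors. So there are rational
vectors $x,y,z$, with respective means $\bar x,\bar y,\bar z$, such that
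\[
x_i+y_j+z_k>\bar x+\bar y+\bar z\qquad\text{for every }(i,j,k)\in S.
\]
After subtracting the means and clearing denominators, $(x,y,z)$
defines a diagonal one-parameter subgroup of $G$ along which $T$ tends
to $0$.
\end{proof}

\begin{rem}
A tensor with scalar marginals has minimal norm in its $G$-orbit
(\cite{kn}), so it is semistable. By \ref{sharp} and \ref{unstable},
the tensor constructed in \ref{weyl} has no free support in any bases
when $c=m^2-m+t$, with $1\leqslant t<m$ and $t$ not dividing $m$. For
$t=m-1$ and $m\geqslant3$, this applies to the tensor of the inclusion
of the traceless matrices in $\C^m\otimes\C^m$.
\end{rem}

\section{Construction of arrays}\label{s3}

\paragraph{Pairwise coprime dimensions.}
The first construction uses a convolution of three intervals. This is
a standard way to obtain a function which tiles with several lattices
at once (see \cite{kp}).

\begin{prop}\label{coprime}
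Let $a\leqslant b\leqslant c$ be pairwise coprime, with
$c\leqslant ab-a-b+2$. Then there is an array of type $(a,b,c)$.
\end{prop}

\begin{proof}
Let $N$ be the sum of three independent random variables, uniform on
$\{0,\ldots,a-1\}$, $\{0,\ldots,b-1\}$ and $\{0,\ldots,c-1\}$
respectively. Each coordinate of
\[
(N\bmod a,\ N\bmod b,\ N\bmod c)
\]
is uniformly distributed, because the corresponding summand is. If two
values of $N$ give triples which agree in two coordinates, then their
difference is a multiple of $ab$, $ac$ or $bc$. Since
$0\leqslant N\leqslant a+b+c-3<ab$, these values are equal. So the
support of the triple is free, and \ref{vertex} applies.
\end{proof}

\paragraph{Rounding the marginals.}
In this paragraph and the next, we assume that
\begin{equation}\label{eq:range}
a\leqslant b\qquad\text{and}\qquad 10b\leqslant c\leqslant ab-10b\,.
\end{equation}
In particular $a\geqslant20$. For $0\leqslant i\leqslant a$ and
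$0\leqslant j\leqslant b$, let $x_i,y_j\in[-\frac12,\frac12)$ be
congruent modulo $\mathbb Z$ to $ic/a$ and $jc/b$ respectively. Then
$x_0=x_a=y_0=y_b=0$. For $i\in[a]$ and $j\in[b]$, set
\begin{equation}\label{eq:round}
r_i=\frac ca-x_i+x_{i-1},\qquad s_j=\frac cb-y_j+y_{j-1}\,.
\end{equation}
These numbers are integers. They satisfy $|r_i-c/a|<1$,
$|s_j-c/b|<1$ and $\sum r_i=\sum s_j=c$.

We now reserve some cells for correcting the rounding errors. List the
odd elements of $[a-1]$ in increasing order, then the even ones in
increasing order, and repeat this list periodically. Let
$i_1,\ldots,i_{b-1}$ be the first $b-1$ terms. Consecutive terms differ
by at least $2$, and the first $a-1$ terms enumerate $[a-1]$. The number
of occurrences of any value is at most
\[
\Big\lceil\frac{b-1}{a-1}\Big\rceil\leqslant\frac{a+b-3}{a-1}
\leqslant\frac{2b}a\,,
\]
where the last inequality is equivalent to $a(a-3)\leqslant b(a-2)$.
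Hence the \emph{blocks}
\[
B_j=\{i_j,i_j+1\}\times\{j,j+1\}\qquad(1\leqslant j\leqslant b-1)
\]
are pairwise disjoint. Let $P$ be their union. Let $m_i$ and $n_j$ be
the numbers of blocks which meet row $i$ and column $j$ respectively.
Then
\begin{equation}\label{eq:blocks}
m_i\leqslant\frac{4b}a,\qquad n_j\leqslant2,\qquad
\sum_im_i=\sum_jn_j=2(b-1)\,.
\end{equation}

\begin{lem}\label{flow}
There is a set $Z$ of cells, disjoint from $P$, which has $r_i-m_i$
cells in row $i$ and $s_j-n_j$ cells in column $j$, for every $i$ and
$j$.
\end{lem}

\begin{proof}
The prescribed row and column sums are non-negative integers with the
same total, by \eqref{eq:range} and \eqref{eq:blocks}. Given
$I\subseteq[a]$ and $J\subseteq[b]$, write $I',J'$ for their
complements and set $p(I,J)=|P\cap(I\times J)|$.

We apply the integral max-flow min-cut theorem (\cite{ff}) to the
network from rows to columns with one arc of capacity $1$ for each cell
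outside $P$. It shows that $Z$ exists provided that, for all $I$ and
$J$,
\[
\sum_{i\in I}(r_i-m_i)-\sum_{j\in J'}(s_j-n_j)\leqslant|I||J|-p(I,J)\,.
\]
A block has two cells in every row and in every column which it meets.
So
\[
\sum_{i\in I}m_i-\sum_{j\in J'}n_j
=\tfrac12\big(p(I,J)-p(I',J')\big),
\]
and the condition becomes
\begin{equation}\label{eq:cut}
\sum_{i\in I}r_i-\sum_{j\in J'}s_j+\tfrac12\big(p(I,J)+p(I',J')\big)
\leqslant|I||J|\,.
\end{equation}

Put $u=|I|/a$, $v=|J|/b$, $u'=1-u$, $v'=1-v$ and
\[
\sigma=\min(u,u')+\min(v,v'),\qquad
\tau=\min(u,v)+\min(u',v')\,.
\]
The errors $r_i-c/a$ have modulus less than $1$ and sum to $0$, and the
same holds for the errors $s_j-c/b$. As $a\leqslant b$, this gives
\[
\sum_{i\in I}r_i-\sum_{j\in J'}s_j\leqslant c(u-v')+b\sigma\,.
\]
By \eqref{eq:blocks} we have $p(I,J)\leqslant8b\min(u,v)$, and likewise
$p(I',J')\leqslant8b\min(u',v')$. Finally, $u-v'=uv-u'v'$, so that
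\[
|I||J|-c(u-v')=(ab-c)uv+c\,u'v'\geqslant10b\,(uv+u'v')\,.
\]
Therefore \eqref{eq:cut} follows from
$\sigma+4\tau\leqslant10(uv+u'v')$. It is thus enough to prove that
$\sigma$ and $\tau$ are both at most $2(uv+u'v')$.

This assertion is unchanged when $(u,v)$ is replaced by $(u',v')$, so
we may assume that $u\leqslant\frac12$. If $v\leqslant\frac12$, then
\[
\sigma,\tau\leqslant1\leqslant1+(1-2u)(1-2v)=2(uv+u'v')\,.
\]
If $v>\frac12$, then $\sigma,\tau\leqslant u+v'\leqslant2uv+2u'v'$.
\end{proof}

\paragraph{Correcting the rounding errors.}
A Latin square of order two can move weight between its rows and
between its columns while keeping the weights of its symbols fixed. We
place one in each block.

\begin{prop}\label{dense}
Assume \eqref{eq:range}. Then there is an array of type $(a,b,c)$ in
which every symbol fills at most two cells, every row has fewer than
$(c+4b)/a+1$ filled cells, and every column has fewer than $c/b+3$
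filled cells.
\end{prop}

\begin{proof}
Let $Z$ be as in \ref{flow}. Give each cell of $Z$ its own symbol, with
weight $1$. Give each block two new symbols, one on each of its
diagonals. This uses $|Z|+2(b-1)=c$ symbols and satisfies ($A_1$).

Set $\xi_j=x_{i_j}$ for $j\leqslant a-1$ and $\xi_j=0$ otherwise. Put
the following weights in $B_j$:
\[
\frac12\begin{pmatrix}
1+\xi_j+y_j&1+\xi_j-y_j\\
1-\xi_j+y_j&1-\xi_j-y_j
\end{pmatrix}.
\]
They are non-negative because $|\xi_j|+|y_j|\leqslant1$. A cell of
weight $0$ is left empty. Each diagonal has weight $1$, the two rows
have weights $1+\xi_j$ and $1-\xi_j$, and the two columns have weights
$1+y_j$ and $1-y_j$.

Hence row $i$ of the whole grid has weight $r_i+x_i-x_{i-1}$, and
column $j$ has weight $s_j+y_j-y_{j-1}$. By \eqref{eq:round}, these are
$c/a$ and $c/b$. So ($A_2$) holds. Row $i$ has at most $r_i+m_i$ filled
cells and column $j$ has at most $s_j+n_j$, which gives the stated
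bounds.
\end{proof}

\paragraph{Merging symbols.}
To treat smaller values of $c$, we use the theorem of Hajnal and
Szemer\'edi (\cite{hs}): a finite graph of maximum degree less than $c$
has a proper colouring with $c$ colours whose classes differ in size by
at most one.

\begin{prop}\label{sparse}
Let $100\leqslant a\leqslant b\leqslant c<10b$. Then there is an array
of type $(a,b,c)$.
\end{prop}

\begin{proof}
Let $m$ be the least integer such that $mc\geqslant10b$. Then
$mc<20b\leqslant ab-10b$. So \ref{dense} provides an array of type
$(a,b,mc)$ in which every symbol fills at most two cells, every row has
at most $24b/a+1$ filled cells, and every column has at most $22$.

Join two symbols when they occur in a common row or in a common column.
The resulting graph has $mc$ vertices, and its maximum degree is at
most
\[
2\Big(\frac{24b}a+21\Big)\leqslant\frac{48}{100}b+\frac{42}{100}b<c\,.
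\]
Hence it has a proper colouring with $c$ classes of exactly $m$ symbols
each. Replace every symbol by its colour and divide all weights by $m$.
Condition ($A_1$) holds because the colouring is proper, and ($A_2$)
holds because every class has $m$ elements.
\end{proof}

\section{Proofs of the main results}\label{s4}

\begin{proof}[Proof of Theorem~\ref{thmA}]
By \ref{vertex}, the point $u(a,b,c)$ is free if and only if there is
an array of type $(a,b,c)$. So (a) is \ref{obstruction}(a). Assertion
(b) follows from \ref{dense} if $c\geqslant10b$, and from \ref{sparse}
otherwise.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmC}]
The first two assertions follow from \ref{vertex}, \ref{coprime} and
\ref{obstruction}(b). For $a=3$, their hypotheses are $c\leqslant2b-1$
and $c\geqslant2b$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corB}]
The triple $(3,3,8)$ is balanced by \ref{weyl}. So (a) follows from
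\ref{vertex}(a) and \ref{gap}. In particular, the two polytopes are
distinct.

For (b), consider the triples $(3,b,c)$ with $c=2b+t$, where
\[
6\leqslant b\leqslant\frac{2n}5,\qquad1\leqslant t\leqslant\frac b2,
\qquad t\nmid b\,.
\]
They satisfy $3<b<c\leqslant n$. Moreover,
\[
3bc-c^2=(2b+t)(b-t)\geqslant\tfrac54b^2\geqslant b^2+9\,.
\]
So they are balanced by \eqref{eq:bal}, and $u(3,b,c)$ is a vertex of
$\Kron(n,n,n)$ by \ref{vertex}(a).

On the other hand, $\gcd(b,c)=\gcd(b,t)<t$, so that
$c>3b-b+\gcd(b,c)$. By \ref{obstruction}(a) and \ref{vertex}(b), this
vertex lies outside $\Free(n,n,n)$.

Since $b$ has at most $2\sqrt b$ divisors, the number of these triples
is at least
\[
\sum_{6\leqslant b\leqslant2n/5}
\Big(\Big\lfloor\frac b2\Big\rfloor-2\sqrt b\Big)
=\frac{n^2}{25}-O(n^{3/2})\,.
\]
Each triple has three distinct entries. Permuting the tensor factors
therefore gives six times as many vertices outside $\Free(n,n,n)$.
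\end{proof}

\begin{thebibliography}{99}

\bibitem{nonfree}
M.~van den Berg, M.~Christandl, V.~Lysikov, H.~Nieuwboer, M.~Walter,
and J.~Zuiddam.
Explicit non-free tensors.
Preprint, 2025.

\bibitem{brv}
J.~Bryan, Z.~Reichstein, and M.~Van Raamsdonk.
Existence of locally maximally entangled quantum states via geometric
invariant theory.
\emph{Ann. Henri Poincar\'e}, 19:2491--2511, 2018.

\bibitem{cvz}
M.~Christandl, P.~Vrana, and J.~Zuiddam.
Universal points in the asymptotic spectrum of tensors.
\emph{J. Amer. Math. Soc.}, 36:31--79, 2023.

\bibitem{cglvw}
A.~Conner, F.~Gesmundo, J.~M. Landsberg, E.~Ventura, and Y.~Wang.
Towards a geometric approach to Strassen's asymptotic rank conjecture.
\emph{Collect. Math.}, 72:63--86, 2021.

\bibitem{el}
M.~Etkind and N.~Lev.
Support of extremal doubly stochastic arrays.
Preprint, 2022.

\bibitem{ff}
L.~R. Ford and D.~R. Fulkerson.
\emph{Flows in networks}.
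Princeton University Press, 1962.

\bibitem{franz}
M.~Franz.
Moment polytopes of projective $G$-varieties and tensor products of
symmetric group representations.
\emph{J. Lie Theory}, 12:539--549, 2002.

\bibitem{hs}
A.~Hajnal and E.~Szemer\'edi.
Proof of a conjecture of P.~Erd\H{o}s.
In \emph{Combinatorial theory and its applications, II}, pages
601--623. North-Holland, 1970.

\bibitem{kn}
G.~Kempf and L.~Ness.
The length of vectors in representation spaces.
In \emph{Algebraic geometry}, Lecture Notes in Mathematics 732, pages
233--243. Springer, 1979.

\bibitem{kp}
M.~N. Kolountzakis and E.~Papageorgiou.
Functions tiling with several lattices.
\emph{J. Fourier Anal. Appl.}, 28, 2022.

\bibitem{loukaki}
M.~Loukaki.
Doubly stochastic arrays with small support.
\emph{Australas. J. Combin.}, 86, 2023.

\bibitem{ness}
L.~Ness.
A stratification of the null cone via the moment map (with an appendix
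by D.~Mumford).
\emph{Amer. J. Math.}, 106:1281--1329, 1984.

\bibitem{ringel}
C.~M. Ringel.
Exceptional modules are tree modules.
\emph{Linear Algebra Appl.}, 275/276:471--493, 1998.

\bibitem{sjamaar}
R.~Sjamaar.
Convexity properties of the moment mapping re-examined.
\emph{Adv. Math.}, 138:46--91, 1998.

\bibitem{vw}
M.~Vergne and M.~Walter.
Inequalities for moment cones of finite-dimensional representations.
\emph{J. Symplectic Geom.}, 15:1209--1250, 2017.

\end{thebibliography}

\end{document}
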